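# Sample path behavior of a Lévy insurance risk process approaching ruin at a prescribed time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffin showed that, under the Cramér–Lundberg or the convolution equivalent condition, the final excursion of a Lévy insurance risk process conditioned on eventual ruin converges as the initial reserve $u$ grows. We condition on the finer event that ruin occurs in a window $(T,T+h]$, and find that neither condition is then needed. If $u/T$ tends to a finite attainable speed, zero included, the final excursion converges for every nonlattice process with some positive exponential moment. The limit is explicit, and we determine exactly when it loses mass. This range is optimal: on every diverging time scale $T=o(u)$, convergence fails for some model satisfying the Cramér–Lundberg condition. Under convolution equivalence it holds on these time scales as well.

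## 1. Introduction

Let $X$ be a Lévy process with $X_0=0$ and Lévy measure $\Pi_X$, representing aggregate claims less premiums. With initial reserve $u$, ruin occurs at $\tau(u)=\inf\{t:X_t>u\}$. We assume throughout that $X_t\to-\infty$ a.s., that $-X$ is not a subordinator, and that $X$ is nonlattice, meaning that $X_1$ is not concentrated on any set $a+b\mathbb Z$. Put
$$\overline X_t=\sup_{s\le t}X_s,\qquad U_u=u-\overline X_{\tau(u)-},\qquad O_u=X_{\tau(u)}-u,\qquad \Lambda(\theta)=\ln Ee^{\theta X_1},$$
and let $Y_u$ be the path from the last maximum before ruin until ruin.

Light-tailed models are usually studied under the Cramér–Lundberg condition
$$Ee^{\alpha X_1}=1,\qquad EX_1e^{\alpha X_1}<\infty, \tag{1.1}$$
or under the convolution equivalent condition of Klüppelberg, Kyprianou and Maller [15],
$$Ee^{\alpha X_1}<1,\qquad X_1^+\in\mathcal S^{(\alpha)}. \tag{1.2}$$
Here $\alpha>0$, and a distribution $G$ belongs to $\mathcal S^{(\alpha)}$ if $\overline G(y+x)/\overline G(y)\to e^{-\alpha x}$ and $\overline{G*G}(y)/\overline G(y)$ has a finite limit as $y\to\infty$. Extending a random walk result of Asmussen [1], Griffin [11, Theorems 3.1 and 3.2] proved that the law of $(U_u,Y_u)$ under $P^{(u)}=P(\cdot\mid\tau(u)<\infty)$ converges, weakly under (1.1) and vaguely under (1.2).

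Those theorems average over the time of ruin. We keep this variable and study, for fixed $h>0$,
$$P^{(u,T)}=P(\,\cdot\mid T<\tau(u)\le T+h).$$
Our main result is that, when $u/T$ tends to a finite attainable speed $v$, the law of $(U_u,Y_u)$ converges as soon as $X$ has one positive exponential moment. The limit is determined by the point $\theta(v)$ at which $\theta v-\Lambda(\theta)$ is largest. No root of $\Lambda$, moment of the tilted process or regularity of $\Pi_X$ is assumed.

Under (1.1), the single speed $v=EX_1e^{\alpha X_1}$ gives back Theorem 3.1 of [11], and shows that it remains true given the ruin time to any fixed precision. Under (1.2), ruin typically takes a bounded time [12], so our result complements Theorem 3.2 of [11] and does not imply it. Limits conditional on ruin before a finite horizon follow as a corollary.

Passage at a prescribed linear speed is well understood when $v>0$ and $\theta(v)$ is interior to $\{\Lambda<\infty\}$. See Lalley [16], Höglund [13], Borovkov and Mogulskii [5], Buraczewski and Maślanka [6] and, for general Lévy processes, Palmowski and Pistorius [17]. Gaussian local limit theory applies in that range, and our limit is the one it suggests. Roynette, Vallois and Volpi [19] proved asymptotic independence of the overshoot and undershoot from the ruin time on the central limit scale. Boundary cases have been treated under regularity of the tail, by Griffin [10] for the path before a fixed horizon and by Denisov and Shneer [9] for passage below a fixed level. The main new cases here are those in which $\theta(v)$ is a boundary point and the tail is arbitrary, together with $v=0$ and, under convolution equivalence, $v=\infty$.

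The proof rests on a ratio limit theorem for the bivariate ladder renewal measure. It starts from an idea of Chung and Erdős [7] and Stone [20]: transition probabilities are locally flat up to an exponentially small error. A related hypothesis-free result for conditioned sums is in Janson [14]. We transfer the flatness to the ladder process through the Poisson process behind Fristedt's formula, whose points are the increasing faces of the concave majorant [18]. Griffin's description of the final excursion then identifies the limit.

Section 2 collects the fluctuation theory and Section 3 states the results. Sections 4 and 5 contain the ratio limit theorems, and Section 6 the proof of convergence. The counterexample is in Section 7. The letters $c,C$ denote positive constants which may vary from line to line.

## 2. Fluctuation variables and the Esscher transform

We use the conventions of [11, Section 2]. The strictly ascending ladder process $(L^{-1},H)$ is killed at rate $q>0$. It has renewal measure $V(dt,dx)$ and exponent
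$$\kappa(a,b)=q+d_La+d_Hb+\int(1-e^{-at-bx})\,\Pi(dt,dx).$$
If $G_u$ is the time at which the last maximum before ruin is first attained, then
$$Y_u(t)=X_{(G_u+t)\wedge\tau(u)}-\overline X_{\tau(u)-}.$$
This path has lifetime $\zeta=\tau(u)-G_u$ and final value $U_u+O_u$. Let $\overline n$ be the measure of excursions below the maximum, augmented by constant paths which account for jumps made from the maximum. On $\{\omega(\zeta)>0\}$, its image under $\omega\mapsto(\zeta,\omega(\zeta))$ is $\Pi$; see [11, Section 4].

Events and expectations involving $\tau(u)$ are understood to be restricted to $\{\tau(u)<\infty\}$. Theorem 2.1 of [11] gives
$$P(G_u\in ds,\,U_u\in dy,\,Y_u\in d\omega,\,O_u>0)=V(ds,u-dy)\,\overline n(d\omega,\omega(\zeta)>y). \tag{2.1}$$
On $\{O_u=0\}$ we have $U_u=0$ and $Y_u=\mathbf 0$, the zero path. By the same theorem, $\chi_u(dt)=P(\tau(u)\in dt,O_u=0)$ satisfies
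$$\chi_u(dt)\,du=d_HV(dt,du). \tag{2.2}$$
Let $\mu_u$ be the defective law of $(\tau(u),X_{\tau(u)})$. The strong Markov property of the ladder process gives
$$\mu_u*V=V|_{x>u}. \tag{2.3}$$

Fix $\theta>0$ with $\lambda=\Lambda(\theta)<\infty$. Let $P^*$ have density $e^{\theta X_t-\lambda t}$ up to time $t$, and set
$$m=E^*X_1=\Lambda'(\theta-)\in(-\infty,\infty].$$
Points of the plane are written $z=(t,x)$. Define
$$V^*=e^{\theta x-\lambda t}V,\qquad \Pi^*=e^{\theta x-\lambda t}\Pi,\qquad M(dt,dx)=P^*(X_t\in dx)\,dt\quad(t>0),$$
$$M^+=M|_{x>0},\qquad N=t^{-1}M^+,\qquad N'=N|_{t>1},\qquad V_0=V^*|_{[0,1]^2}\ne0 .$$

**Lemma 2.1.**

(a) *For $a>0$, $e^{-at}V^*$ is a finite multiple of the law of the sum of the points of a Poisson process with intensity $e^{-at}N$. Also $\kappa(\lambda,0)>\kappa(\lambda,-\theta)\ge0$, and $\kappa(\lambda,-\theta)=0$ if and only if $m\ge0$.*

(b) *$tV^*=M^+*V^*$ and $M^+=(d_L\delta_0+t\Pi^*)*V^*$.*

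(c) *$V^*\ge V_0*(N'+\frac12N'*N')$.*

(d) *Let $\sigma$ be a stopping time, let $b>0$, and let $\rho$ be the $P^*$-law of $(\sigma,X_\sigma)$ on an $\mathcal F_\sigma$-event contained in $\{\sigma<\infty,\overline X_\sigma\le b\}$. Then $\rho*V^*\le V^*$ on $\{x>b\}$.*

*Proof.* Fristedt's formula [2, Corollary VI.10] says that $\kappa(a,0)e^{-at}V$ is the law of the sum of a Poisson process on $(0,\infty)^2$ with intensity $e^{-at}t^{-1}P(X_t\in dx)\,dt$. For compound Poisson $X$ this is the Spitzer–Baxter identity. The same formula under $P^*$ shows that $e^{-at}N$ integrates $1\wedge(t+x)$. We may therefore tilt by $e^{\theta x-\lambda t}$, which proves the first assertion.

The mass of $e^{-at}V^*$ is $1/\kappa(\lambda+a,-\theta)$. Letting $a\downarrow0$ gives $\kappa(\lambda,-\theta)\ge0$, with strict inequality exactly when $V^*$ is finite. By the Poisson representation this means $\int_1^\infty t^{-1}P^*(X_t>0)\,dt<\infty$, which is equivalent to $m<0$ [2, Theorem VI.12]. Since $H\not\equiv0$, we have $\kappa(\lambda,0)>\kappa(\lambda,-\theta)$.

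By Fristedt's formula, $\partial_a\kappa/\kappa$ is the Laplace transform of $1_{x>0}P(X_t\in dx)\,dt$. This gives both identities in (b) before tilting, and tilting commutes with convolution.

Separating the Poisson points with $t>1$ gives $V^*=V'*\sum_{j\ge0}(N')^{*j}/j!$ for a measure $V'$ which agrees with $V^*$ on $\{t\le1\}$. This proves (c).

For (d), let $\rho_0$ be the corresponding $P$-law. By (2.3) and the strong Markov property,
$$(\rho_0*V)|_{x>b}=\int\rho_0(ds,dy)\,\delta_{(s,y)}*\mu_{b-y}*V\le\mu_b*V=V|_{x>b}.$$
Now tilt. ∎

## 3. Statement of results and a common approach

Define
$$Q_\theta(dy,d\omega)=\frac{\theta}{\kappa(\lambda,0)}\Big[e^{\theta y-\lambda\zeta}\,dy\;\overline n(d\omega,\omega(\zeta)>y)+d_H\,\delta_0(dy)\delta_{\mathbf 0}(d\omega)\Big],$$
and let $W_\theta$ be the measure on $[0,\infty)$ given by
$$W_\theta(g)=\int g(\omega(\zeta)-y)\,Q_\theta(dy,d\omega)+\frac{\kappa(\lambda,-\theta)}{\kappa(\lambda,0)}\int_0^\infty g(x)\,\theta e^{-\theta x}dx .$$
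Integrating out $y$ shows that
$$|Q_\theta|=1-\frac{\kappa(\lambda,-\theta)}{\kappa(\lambda,0)}. \tag{3.1}$$
Thus $W_\theta$ is always a probability measure, and $Q_\theta$ is one exactly when $m\ge0$. Under (1.1), $Q_\alpha$ is the limit found in [11].

Let $\mathcal C_\theta$ consist of the product measurable functions $F(y,\omega)$ such that:

- $F(\cdot,\omega)$ is continuous a.e., for $\overline n$-a.e. $\omega$;
- $|F(y,\omega)|\le Ce^{\eta(\omega(\zeta)-y)}$ on $\{\omega(\zeta)\ge y\}$, for some $\eta\in[0,\theta)$;
- if $m<0$, then $F(y,\omega)1_{\omega(\zeta)>y}\to0$ uniformly in $\omega$ as $y\to\infty$.

Put $v_\infty=\lim_{\theta\to\infty}\Lambda(\theta)/\theta$. This is infinite unless $v_\infty t-X_t$ is a subordinator, in which case $v_\infty$ is the greatest speed at which $X$ can rise. If $\Lambda$ is finite somewhere on $(0,\infty)$ and $0\le v<v_\infty$, then $\theta v-\Lambda(\theta)$ has a unique maximizer $\theta(v)$. It is positive because $EX_1<0$.

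**Theorem 3.1.** *Assume that $Ee^{aX_1}<\infty$ for some $a>0$. Let $u\to\infty$ and $u/T\to v\in[0,v_\infty)$, and put $\theta=\theta(v)$. Then*
$$E^{(u,T)}F(U_u,Y_u)\to Q_\theta(F),\qquad F\in\mathcal C_\theta, \tag{3.2}$$
*and*
$$P^{(u,T)}(O_u\in\cdot)\to W_\theta\quad\text{weakly}. \tag{3.3}$$
*If $m\ge0$, the law of $Y_u$ converges in total variation.*

Mass is lost only when $\Lambda$ has negative slope at the right end of its domain. In particular, under (1.2) with $EX_1e^{\alpha X_1}\ge0$, the limit is a probability measure, although the limit under $P^{(u)}$ is defective.

The next two results concern earlier ruin.

**Theorem 3.2.** *Assume that $X_1^+\in\mathcal S^{(\alpha)}$ for some $\alpha>0$, with no restriction on $Ee^{\alpha X_1}$. Then the conclusions of Theorem 3.1 also hold, with $\theta=\alpha$, whenever $T\to\infty$ and $u/T\to\infty$.*

**Theorem 3.3.** *Let $h=1$, and let $T(u)\to\infty$ be any function with $\liminf_{u\to\infty}T(u)/u=0$. There is a nonlattice compound Poisson risk model satisfying (1.1) for which $P^{(u,T(u))}(U_u\in\cdot)$ has no vague limit.*

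**Remark 3.1.** Shifted lattices have to be excluded. If $X_t+ct$ is integer valued, then $O_u\equiv-c\tau(u)-u\pmod 1$, so (3.3) fails for small $h$.

**Corollary 3.1.** *Consider the setting of Theorem 3.1 or 3.2. If $\lambda<0$, then (3.2) and (3.3) hold conditionally on $\{T<\tau(u)<\infty\}$. If $\lambda>0$, they hold conditionally on $\{\tau(u)\le T\}$, and*
$$\frac{P(X_T>u)}{P(\tau(u)\le T)}\to E\exp\Big(\theta\inf_{s\le\mathbf e}X_s\Big),$$
*where $\mathbf e$ is an independent exponential time of rate $\lambda$.*

**Corollary 3.2.** *Under (1.1), for every $h>0$ and bounded $F\in\mathcal C_\alpha$,*
$$E^{(u)}\big[F(U_u,Y_u)\,\big|\,\lceil\tau(u)/h\rceil\big]\to Q_\alpha(F)\quad\text{in }P^{(u)}\text{-probability}.$$

Both convergence theorems come from one proposition. Fix $\theta$ as in Section 2 and points $z_n=(T_n,u_n)$ with $T_n,u_n\to\infty$. Consider the two cases

**(A)** $P(X_{T_n}>u_n)\ge\exp(\lambda T_n-\theta u_n-o(T_n))$;

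**(B)** $X_1^+\in\mathcal S^{(\theta)}$ and $u_n/T_n\to\infty$.

Case (A) asks only that Chernoff's bound be logarithmically sharp.

**Proposition 3.1.** *In either case there are $a_n>0$ such that, for every bounded interval $I$, every $F\in\mathcal C_\theta$ and every bounded continuous $g$,*
$$a_n^{-1}E[F(U_{u_n},Y_{u_n});\tau(u_n)-T_n\in I]\to Q_\theta(F)\int_Ie^{\lambda t}dt, \tag{3.4}$$
$$a_n^{-1}E[g(O_{u_n});\tau(u_n)-T_n\in I]\to W_\theta(g)\int_Ie^{\lambda t}dt. \tag{3.5}$$
*If $m\ge0$, the $P^{(u_n,T_n)}$-law of $Y_{u_n}$ converges in total variation.*

Until this proposition has been proved, (A) or (B) is in force.

## 4. Local flatness of the transition probabilities

In case (A) put $\ell\equiv1$. In case (B) put $\ell(y)=e^{\theta y}P(X_1>y)$ for $y\ge0$, and $\ell(y)=\ell(0)$ for $y<0$. By Potter's bounds [4, Theorem 1.5.6], for every $a>0$,
$$\ell(y+x)\le C_ae^{a|x|}\ell(y),\qquad x,y\in\mathbb R. \tag{4.1}$$
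For a measure $\nu$ on the plane, set
$$\|\nu\|=\nu(\mathbb R^2)+\sup_y\frac{\nu(\mathbb R\times(y,y+1])}{\ell(y)}.$$
Call $\nu$ *negligible* if $\|e^{\delta t}\nu\|<\infty$ for all small $\delta\ge0$.

**Lemma 4.1.**

(a) *$\|\nu*\nu'\|\le C\|\nu\|\|\nu'\|$ for measures on $\{x\ge0\}$.*

(b) *$\|e^{-at}M\|$ and $\|e^{-at}V^*\|$ are finite for all $a>0$.*

(c) *Fix $s,\varepsilon>0$ and a Borel set $A$. For $t\ge s$, let $f_t$ be the fraction of the increments $X_{is}-X_{(i-1)s}$, $1\le i\le t/s$, which lie in $A$, and let $D_t=\{|f_t-P^*(X_s\in A)|>\varepsilon\}$. For $t<s$, let $D_t$ be the whole space. Then $P^*(X_t\in dx,D_t)\,dt$ is negligible.*

(d) *$E^*[e^{-\theta(X_{T_n}-u_n)};X_{T_n}>u_n]\ge e^{-o(T_n)}\ell(u_n)$.*

*Proof.* In case (A) the norm is equivalent to the total mass. Then (a) is clear, (b) follows from Lemma 2.1(a), (c) follows from Hoeffding's inequality, and (d) is the hypothesis.

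Assume (B). For $K\ge1$, let $G$ be the normalized restriction of $\Pi_X$ to $(K,\infty)$. By [22], $G\in\mathcal S^{(\theta)}$ and $\overline G(y)\asymp P(X_1>y)$. Since $\overline G(y)\le CG(y,y+1]$ for large $y$, and $\overline{G*G}=O(\overline G)$, we have $\sum_{0\le i\le y}\ell(i)\ell(y-i)\le C\ell(y)$. Together with (4.1), this proves (a).

Under $P^*$, let $X'$ be $X$ with its jumps above $K$ removed. Let $j_t$ count those jumps up to time $t$, and let $r$ be their rate, so that $r\to0$ as $K\to\infty$. Kesten's bound (see [15, Section 3]) states that
$$\overline{G^{*j}}(y)\le C_\varepsilon\Big(\int e^{\theta x}G(dx)+\varepsilon\Big)^j\,\overline G(y).$$
After tilting, it shows that the sum of $j$ removed jumps lies in $(y,y+1]$ with probability at most $C_ae^{aj}\ell(y)$, for any $a>0$. The process $X'$ has small exponential moments of both signs. Hence, for small $a$ and any event $B$ determined by $X'$ and $j_t$, (4.1) and Cauchy–Schwarz give
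$$P^*(X_t\in(y,y+1],B)\le C_a\ell(y)E^*[e^{a(j_t+|X'_t|)};B]\le C_a\ell(y)e^{\varepsilon_at}P^*(B)^{1/2}, \tag{4.2}$$
where $\varepsilon_a\to0$ as $a\to0$.

This proves (b) for $M$. By Lemma 2.1(b), $M$ dominates the convolution of $V^*$ with a nonzero measure of bounded support, so (b) holds for $V^*$ too.

For (c), choose $K$ with $10rs<\varepsilon$, and define $f'_t$ from $X'$. Then $|f_t-f_t'|\le2sj_t/t$ and $|E^*f_t-E^*f_t'|\le rs$. So for $t\ge s$,
$$D_t\subset\{j_t>2rt\}\cup\{|f'_t-E^*f'_t|>\varepsilon/2\}.$$
The right side has probability at most $Ce^{-ct}$, and (4.2) with small $a$ proves (c).

Finally, the expectation in (d) is at least $e^{-\lambda}E^*[\ell(u_n-X_{T_n-1});X_{T_n-1}\le u_n]$. For a suitable $b=b(K)$, the event $\{j_{T_n}=0,|X'_{T_n-1}|\le bT_n\}$ has probability at least $e^{-rT_n}/2$. Since $u_n\ge bT_n$ eventually, (4.1) gives the lower bound $c_ae^{-(r+ab)T_n}\ell(u_n)$. Let $a\to0$ and then $K\to\infty$. ∎

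Fix $\gamma\in(0,\theta)$, which we are free to take small. Put
$$|z|=|t|+|x|,\qquad k(z)=e^{-\gamma|z|},\qquad\widetilde\nu=k*\nu,\qquad \widetilde V=k*V^*.$$
We repeatedly use the inequality
$$\widetilde\nu(z+w)\le e^{\gamma|w|}\widetilde\nu(z). \tag{4.3}$$

**Lemma 4.2.** *Suppose that $0<\widetilde\nu<\infty$ and that $\widetilde\nu(w_n+w)/\widetilde\nu(w_n)\to1$ for every $w$. Then, for every a.e. continuous Borel function $f=O(k)$,*
$$\frac1{\widetilde\nu(w_n)}\int f(z-w_n)\,\nu(dz)\to\frac{\gamma^2}4\int f(z)\,dz.$$

*Proof.* By (4.3), the assumed convergence is locally uniform. Since $(\gamma^2-\partial_t^2)(\gamma^2-\partial_x^2)k=4\gamma^2\delta_0$, the shifted and normalized measures converge to $\gamma^2dz/4$ as distributions, and hence vaguely. These measures and their limit all give $k$ the integral one. After multiplication by $k$ they therefore converge weakly. ∎

In case (A), the next lemma is a form of Stone's theorem [20].

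**Lemma 4.3.** *For all $\varepsilon,R>0$ there is a negligible $\nu$ such that*
$$|\widetilde M(z+w)-\widetilde M(z)|\le\varepsilon\widetilde M(z)+\widetilde\nu(z),\qquad z\in\mathbb R^2,\ |w|\le R. \tag{4.4}$$

*Proof.* Let $\Gamma$ be the set of $w$ such that, for every $\varepsilon>0$, the inequality holds for all $z$ with some negligible $\nu$. By (4.3), $\Gamma$ is a closed subgroup of $\mathbb R^2$.

Take $s>0$ and $y$ in the support of $X_s$. Let $A=(y-\varepsilon,y+\varepsilon)$ and $p=P^*(X_s\in A)>0$, and let $\beta$ be the law of $(s,X_s)$ given $X_s\in A$. By exchangeability of the increments,
$$(\beta*M)(dt,dx)=p^{-1}E^*[f_t;X_t\in dx]\,dt,\qquad t\ge s.$$
Lemma 4.1(c), with tolerance $\varepsilon p$, gives $|\beta*M-M|\le\varepsilon M+\nu$ with $\nu$ negligible. Moreover $\beta*\widetilde M(z)$ is within a factor $e^{\gamma\varepsilon}$ of $\widetilde M(z-(s,y))$. Hence $(s,y)\in\Gamma$.

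Differences of points in the support of $X_1$ generate a dense subgroup of $\mathbb R$. So $\Gamma$ contains $\{0\}\times\mathbb R$, and therefore $\Gamma=\mathbb R^2$. Uniformity in $|w|\le R$ follows from (4.3) by taking a finite net. ∎

**Lemma 4.4.** *Fix $w$ and $\varepsilon\in(0,1)$. Among the squares $S=(i\varepsilon,(i+1)\varepsilon]\times(j\varepsilon,(j+1)\varepsilon]$, $i,j\in\mathbb Z$, call $S$ bad if $M(S+w)<(1-\varepsilon)M(S)$. The restriction of $M$ to the bad squares is negligible.*

*Proof.* There are $\varepsilon',R>0$ such that no bad square contains a point $z$ with
$$\sup_{|w'|\le R}\big|\widetilde M(z+w')/\widetilde M(z)-1\big|\le2\varepsilon'.$$
Otherwise the corners of a sequence of bad squares would contradict Lemma 4.2. Take $\nu$ from Lemma 4.3 for $\varepsilon'$ and $R$. Then $\varepsilon'\widetilde M\le\widetilde\nu$ on each bad square $S$, so
$$M(S)\le C\inf_S\widetilde M\le C\int_S\widetilde\nu(z)\,dz.$$
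By (4.1), the measure $\widetilde\nu(z)\,dz$ is negligible. ∎

## 5. A ratio limit theorem for the ladder renewal measure

We begin with some bounds on the logarithmic scale. Lemma 2.1(c) gives $\widetilde V\ge c\,k*N'$. Restrict $N'$ to $T_n\le t\le T_n+1$. Over this interval $X$ stays within a fixed distance of $X_{T_n}$ with probability at least $1/2$, independently of $X_{T_n}$. So Lemma 4.1(d) yields
$$\widetilde V(z_n)\ge e^{-o(T_n)}\ell(u_n). \tag{5.1}$$
In the other direction, if $\|e^{-at}\nu\|<\infty$ for all $a>0$, then
$$(k^{1/2}*\nu)(z_n)\le e^{o(T_n)}\ell(u_n). \tag{5.2}$$
This follows from (4.1), because $k^{1/2}(z_n-z)\le e^{a(T_n-t)}e^{-\gamma|u_n-x|/2}$ for $0<a\le\gamma/2$.

On $\{|t-T_n|>\varepsilon T_n\}$ we have $|t-T_n|k(z_n-z)\le Ce^{-\gamma\varepsilon T_n/4}k^{1/2}(z_n-z)$. Hence Lemma 2.1(b), (5.1) and (5.2) imply
$$M^+*\widetilde V(z_n)=\int t\,k(z_n-z)\,V^*(dz)\sim T_n\widetilde V(z_n). \tag{5.3}$$
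By (4.1) and (4.3), all three estimates also hold along any fixed translate of $(z_n)$.

Take a Poisson process with intensity $e^{-t}N$, and let $Z=(Z_1,Z_2)$ be the sum of its points. Let $\mathbf P_n$ be the probability obtained by weighting its law by $e^{Z_1}k(z_n-Z)$. By Lemma 2.1(a) and the Mecke formula, for Borel $f\ge0$,
$$\mathbf E_n\sum f(\xi_1)\cdots f(\xi_j)=\frac{(fN)^{*j}*\widetilde V(z_n)}{\widetilde V(z_n)}, \tag{5.4}$$
where the sum runs over ordered $j$-tuples of distinct points.

**Proposition 5.1.** *$\widetilde V(z_n+w)/\widetilde V(z_n)\to1$ for every $w\in\mathbb R^2$.*

*Proof.* First let $w=(s,y)$ with $y\ge0$. Let $M_b$ be the restriction of $M^+$ to the bad squares of Lemma 4.4, and let $\Sigma$ be the sum of the time coordinates of the Poisson points in those squares. For small $\delta>0$, the measure
$$B=t^{-1}(e^{\delta t}-1)M_b\le\delta e^{\delta t}M_b$$
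has finite norm. Expanding $e^{\delta\Sigma}$ as a product over the points and using (5.4),
$$\mathbf E_ne^{\delta\Sigma}=\frac1{\widetilde V(z_n)}\sum_{j\ge0}\frac{B^{*j}*\widetilde V(z_n)}{j!}\le e^{o(T_n)}.$$
The inequality follows from Lemma 4.1(a),(b), (5.1) and (5.2). By Jensen's inequality,
$$M_b*\widetilde V(z_n)/\widetilde V(z_n)=\mathbf E_n\Sigma=o(T_n).$$
The translates by $w$ of the remaining squares in $\{x>0\}$ are disjoint and lie in $\{x>0\}$. By (4.3),
$$M^+*\widetilde V(z_n+w)\ge(1-\varepsilon)e^{-2\gamma\varepsilon}\,(M^+-M_b)*\widetilde V(z_n).$$
Apply (5.3) to both sides and let $\varepsilon\to0$ to obtain
$$\liminf_n\widetilde V(z_n+w)/\widetilde V(z_n)\ge1. \tag{5.5}$$

By (4.3), the functions $\widetilde V(z_n+\cdot)/\widetilde V(z_n)$ are relatively compact for locally uniform convergence. Let $g$ be a limit point, so that $g(0)=1$. Applying (5.5) to translates of $(z_n)$ shows that $g$ is independent of $t$ and nondecreasing in $x$. We must show that it is constant.

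Suppose $m>0$. For small $a>0$, $E^*e^{-aX_t}=e^{-ct}$ with $c>0$. So the restriction of $M^+$ to any strip $\{x\le b\}$ is negligible. Adding such a strip to the bad squares, we can repeat the argument for $y<0$. Thus $g$ is constant.

Suppose $m\le0$. For $y>0$, the time $\sigma_y=\inf\{t:X_t<-y\}$ is $P^*$-a.s. finite. Let $\rho$ be the law of $(\sigma_y,X_{\sigma_y})$ on $\{\sigma_y\le b,\ \sup_{t\le\sigma_y}|X_t|\le b\}$. Split $\rho*V^*$ at $x=b$ and use Lemma 2.1(d). For $z$ with second coordinate at least $b+R$, this gives
$$\rho*\widetilde V(z)\le\widetilde V(z)+e^{-\gamma R}\,\rho*\widetilde V(z-(0,R)).$$
Passing to the limit and using the monotonicity of $g$, we get $\rho*g\le g+e^{-\gamma R}\rho*g$. Hence $\rho*g\le g$. But $\rho*g(t,x)\ge|\rho|\,g(t,x+y)$, and $|\rho|\to1$ as $b\to\infty$. So $g$ is also nonincreasing in $x$. ∎

We must also control long excursions which end near their starting height. Let $V_n^*=V^*|_{x>u_n/2}$ and $\widetilde V_n=k*V_n^*$.

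**Proposition 5.2.** *If $\gamma$ is small enough, then*
$$\lim_{R\to\infty}\limsup_{n\to\infty}\frac1{\widetilde V(z_n)}\int_{t>R}e^{-\theta x}\,\widetilde V_n(T_n-t,u_n)\,\Pi^*(dt,dx)=0.$$

*Proof.* For $R\ge1$, Lemma 2.1(b) gives $\Pi^*|_{t>R}*V_0\le2N|_{t>R}$. The integrand changes by a bounded factor under shifts in $[0,1]^2$. It therefore suffices to prove the statement with $N$ in place of $\Pi^*$.

If $m>0$, then $E^*[e^{-\theta X_t};X_t>0]\le e^{-ct}$, while $\widetilde V_n(T_n-t,u_n)\le e^{\gamma t}\widetilde V(z_n)$. Taking $\gamma<c$ settles this case.

Assume $m\le0$. We show that a nonvanishing contribution would force order $J$ Poisson points, on average, into a strip of height of order $J$. A second moment bound allows only $O(\sqrt J)$.

*Step 1: flatness near the time axis.* The point $\theta$ minimizes $\Lambda$. If $m=0$, this is convexity. If $m<0$, then $\Lambda=\infty$ on $(\theta,\infty)$. This is clear under (B). Under (A), there would otherwise be $\theta'>\theta$ with $\Lambda(\theta')<\lambda$, and Chernoff's bound at $\theta'$ would contradict (A).

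So the rate function of $X$ under $P^*$ vanishes at $0$. Cramér's theorem, which needs no moment assumption on the line [8, Theorem 2.2.3], gives $P^*(|X_t|<\varepsilon t)\ge e^{-o(t)}$ for every $\varepsilon>0$. Hence $\widetilde M(t,0)\ge e^{-o(t)}$. For negligible $\nu$ we have $\widetilde\nu(t,0)\le Ce^{-ct}$. Lemmas 4.3 and 4.2 therefore apply at the points $(i,0)$.

With $b_i=\gamma^2\widetilde M(i,0)/(4i)$, they give, as $i\to\infty$,
$$N((i,0)+S)\sim b_i,\qquad\int_{i<t\le i+1}e^{-\theta x}\,dN=O(b_i), \tag{5.6}$$
for each fixed unit square $S\subset\{x>0\}$. It remains to bound
$$A_n(R)=\widetilde V(z_n)^{-1}\sum_{i\ge R}b_i\widetilde V_n(T_n-i,u_n).$$

*Step 2: a first moment bound.* Under $P^*$, the negative tail of the Lévy measure is $O(e^{-\theta x})$. Vigon's identity [21] expresses the Lévy tail of the descending ladder height as the integral of this tail against a renewal measure, so it too is $O(e^{-\theta x})$. This ladder height is unkilled, as $m\le0$, and has finite mean. Its overshoots are therefore tight, and we may choose $b$ such that
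$$P^*(X_{\sigma_y}\ge-y-b)\ge3/4\qquad\text{for all }y>0.$$

Fix an integer $J$ and put $y_j=j(b+1)$. For $1\le j\le J$, let $\rho_j$ be the law of $(\sigma_{y_j},X_{\sigma_{y_j}})$ on the event
$$\{X_{\sigma_{y_j}}\ge-y_j-b,\ \ \sigma_{y_j}\le b',\ \ \overline X_{\sigma_{y_j}}\le b'\},$$
where $b'=b'(J)$ is so large that every $|\rho_j|\ge1/2$. Let $N_j$ be the restriction of $N'$ to $\{y_j<x\le y_{j+1}\}$.

If $-y_j-b\le x\le-y_j$, then $(0,1]-x\subset(y_j,y_{j+1}]$. By (5.6) and Fatou's lemma, there is $R_J$ such that
$$(N_j*\rho_j)\big((i,i+1]\times(0,1]\big)\ge b_i/4,\qquad i\ge R_J,\ 1\le j\le J.$$
For large $n$, the measure $\rho_j*V_n^*$ lives on $\{x>b'\}$, so it is at most $V^*$ by Lemma 2.1(d). Consequently
$$N_j*\widetilde V(z_n)\ge N_j*\rho_j*\widetilde V_n(z_n)\ge\tfrac14e^{-2\gamma}A_n(R_J)\widetilde V(z_n).$$
Let $\mathcal N$ count the Poisson points with $t>1$ and $y_1<x\le y_{J+1}$. Summing over $j$ and using (5.4),
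$$\mathbf E_n\mathcal N\ge\tfrac14e^{-2\gamma}JA_n(R_J). \tag{5.7}$$

*Step 3: a second moment bound.* Choose $\delta>0$ and a compact set $D\subset\{x\ge\delta\}$ which $(L_1^{-1},H_1)$ charges before killing. Let $\pi$ be its law restricted to $D$, and let $\pi^*=e^{\theta x-\lambda t}\pi$. For every $y>0$,
$$\mathrm{Leb}\{r:H_r\le y,\ H_{r+1}-H_r\ge\delta\}\le1+y/\delta,$$
since at most $1+y/\delta$ such $r$ can have a given fractional part. The Markov property at $r$ and $r+1$ then gives $V|_{x\le y}*\pi*V\le(1+y/\delta)V$. The same inequality holds after tilting.

Put $N''=\sum_{j\le J}N_j$ and $y=2y_{J+1}+1$. By (4.3) and Lemma 2.1(c),
$$N''*N''*\widetilde V\le C\,N''*N''*V_0*\pi^**\widetilde V\le C\,V^*|_{x\le y}*\pi^**\widetilde V\le CJ\,\widetilde V,$$
with $C$ independent of $J$. By (5.4), $\mathbf E_n\mathcal N(\mathcal N-1)\le CJ$, and so $\mathbf E_n\mathcal N\le C\sqrt J$.

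Comparison with (5.7) gives $\limsup_nA_n(R_J)\le C/\sqrt J$. Since $A_n(R)$ decreases in $R$ and $J$ is arbitrary, the proof is complete. ∎

## 6. Proofs of Theorems 3.1, 3.2 and related results

*Proof of Proposition 3.1.* Set
$$c_n=\tfrac14\gamma^2e^{\lambda T_n-\theta u_n}\widetilde V(z_n),\qquad a_n=\kappa(\lambda,0)c_n/\theta .$$
By Proposition 5.1 and Lemma 4.2,
$$c_n^{-1}\int f(z-z_n)\,V(dz)\to\iint f(t,x)e^{\lambda t-\theta x}\,dt\,dx \tag{6.1}$$
whenever $f$ is Borel, a.e. continuous and $fe^{\lambda t-\theta x}=O(k)$. In particular, changing $\gamma$ alters $a_n$ only by a factor $1+o(1)$.

Let $\phi\ge0$ be a compactly supported $C^1$ function, and put $\Phi=\int\phi(t)e^{\lambda t}dt$. We first prove (3.4) and (3.5) with $\phi$ in place of $1_I$.

*Step 1: the overshoot.* The killed ladder process has generator
$$\mathcal Af(z)=-qf(z)+d_L\partial_tf(z)+d_H\partial_xf(z)+\int(f(z+w)-f(z))\,\Pi(dw).$$
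For bounded $C^1$ functions with bounded derivatives, Dynkin's formula gives $f(z)=-\int\mathcal Af(z+w)V(dw)$. By (2.3),
$$\int f\,d\mu_u=-\int_{x>u}\mathcal Af\,dV. \tag{6.2}$$
Fix $K\ge0$ and a bounded $C^1$ function $g$ with bounded derivative. Apply (6.2) with $u=u_n-K$ and $f(t,x)=\phi(t-T_n)g(x-u)$.

Separate from $\mathcal Af$ the term $\int_{s>R}f(t+s,x+y)\Pi(ds,dy)$. For large $n$, its contribution to (6.2) is bounded in absolute value by
$$Ce^{\lambda T_n-\theta u_n}\int_{s>R}e^{-\lambda s}\,\widetilde V_n(T_n-s,u_n)\,\Pi(ds,dy).$$
After division by $c_n$, this vanishes as $n\to\infty$ and then $R\to\infty$, by Proposition 5.2.

The rest of $\mathcal Af$ is a translate of a fixed bounded continuous function with bounded time support, so (6.1) applies to it. We may then let $R\to\infty$, because $\int_{s>1}e^{-\lambda s}d\Pi<\infty$ by Lemma 2.1(a). Therefore
$$c_n^{-1}\int f\,d\mu_u\to-e^{\theta K}\int_{\mathbb R}\int_0^\infty\mathcal A(\phi\otimes g)(t,x)\,e^{\lambda t-\theta x}\,dx\,dt .$$
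Integrating by parts in the drift terms and changing variables in the jump term, the right side equals
$$e^{\theta K}\Phi\Big[\kappa(\lambda,-\theta)\int_0^\infty g(x)e^{-\theta x}dx+d_Hg(0)+\int\Pi(ds,dx)\,e^{-\lambda s}\int_0^xg(x-y)e^{\theta y}dy\Big].$$
We have proved the weak convergence of finite measures
$$a_n^{-1}E[\phi(\tau(u_n-K)-T_n);\,O_{u_n-K}\in\cdot\,]\to e^{\theta K}\Phi\,W_\theta. \tag{6.3}$$

*Step 2: a lower bound for the excursion.* Put
$$\mathcal Q_n(F)=a_n^{-1}E[\phi(\tau(u_n)-T_n)F(U_{u_n},Y_{u_n})].$$
Let $F\ge0$ be bounded and satisfy the continuity condition in the definition of $\mathcal C_\theta$. We claim that
$$\liminf_n\mathcal Q_n(F)\ge\Phi\,Q_\theta(F). \tag{6.4}$$
By (2.1), the contribution of $\{O_{u_n}>0\}$ is
$$\int\overline n(d\omega)\;a_n^{-1}\int_{0\le y<\omega(\zeta)}\phi(s+\zeta-T_n)F(y,\omega)\,V(ds,u_n-dy).$$
Apply (6.1) for fixed $\omega$, and then Fatou's lemma. This produces the first term of $\Phi Q_\theta(F)$.

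Suppose $d_H>0$. Then $\chi_y\to\delta_0$ weakly as $y\downarrow0$, by [2, Theorem III.5] and the fact that $\tau(y)\to0$. So the compactly supported Lipschitz functions
$$\phi_\delta(t)=\phi(t)\wedge\inf_{0<y<\delta}\int\phi(t+s)\chi_y(ds)$$
increase to $\phi$ as $\delta\downarrow0$. The strong Markov property gives $\chi_u\ge\chi_{u-y}*\chi_y$. Averaging over $y\in(0,\delta)$ and using (2.2),
$$\int\phi(t-T_n)\chi_{u_n}(dt)\ge\frac{d_H}\delta\int_{u_n-\delta<x<u_n}\phi_\delta(t-T_n)\,V(dt,dx).$$
Apply (6.1) and let $\delta\downarrow0$. This produces the second term of $\Phi Q_\theta(F)$, and proves (6.4).

*Step 3: accounting for the mass.* By (6.3), $\mathcal Q_n(1)\to\Phi$. If $m\ge0$, then $|Q_\theta|=1$. Applying (6.4) to $F$ and $1-F$ gives $\mathcal Q_n(F)\to\Phi Q_\theta(F)$ when $0\le F\le1$.

Let $m<0$. On $\{O_{u-K}>K\}$ we have $\tau(u-K)=\tau(u)$ and $U_u\ge K$. By (6.3) and (3.1),
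$$\liminf_n\mathcal Q_n(1_{y\ge K})\ge e^{\theta K}\Phi\,W_\theta(K,\infty)\ge\Phi(1-|Q_\theta|).$$
Thus $\limsup_n\mathcal Q_n(1_{y<K})\le\Phi|Q_\theta|$ for every $K$. If $0\le F\le1$ vanishes for large $y$, apply (6.4) to $1_{y<K}-F$ and let $K\to\infty$. This gives $\limsup_n\mathcal Q_n(F)\le\Phi Q_\theta(F)$. Uniform approximation extends the convergence to all bounded $F\in\mathcal C_\theta$.

Sandwiching $1_I$ between functions $\phi$ now proves (3.5), and (3.4) for bounded $F$.

*Step 4: unbounded functions and total variation.* By (2.3), $\mu_u*V|_{[0,1]^2}\le V|_{x>u}$. It follows that, for all integers $i$,
$$E\big[e^{(\theta-\gamma)O_{u_n}};\,\tau(u_n)-T_n\in(i,i+1]\big]\le Ca_ne^{\lambda i+\gamma|i|}. \tag{6.5}$$
Taking $\gamma<\theta-\eta$ gives the uniform integrability needed to extend (3.4) to all of $\mathcal C_\theta$.

Finally let $m\ge0$. By (2.1), (3.5) and (6.1), the $\overline n$-density of the conditional law of $Y_{u_n}$ converges pointwise on $\{\omega(\zeta)>0\}$. The mass at $\mathbf 0$ converges by (3.4). The limit is a probability measure, so Scheffé's lemma applies. ∎

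*Proofs of Theorems 3.1 and 3.2.* Theorem 3.2 is case (B) of Proposition 3.1. For Theorem 3.1, note that $\mathcal I(v)=\sup_\theta(\theta v-\Lambda(\theta))$ is finite, nondecreasing and convex on $[0,v_\infty)$, and hence right continuous there. If $u_n/T_n\to v$, Cramér's theorem gives
$$\liminf_nT_n^{-1}\ln P(X_{T_n}>u_n)\ge-\mathcal I(v+)=\Lambda(\theta(v))-\theta(v)v.$$
This is (A) with $\theta=\theta(v)$. ∎

*Proof of Corollary 3.1.* Take $\gamma<|\lambda|\wedge(\theta-\eta)$. The bound (6.5) is summable over $i\ge0$ if $\lambda<0$, and over $i<0$ if $\lambda>0$. Hence (3.4) and (3.5) extend to $I=(0,\infty)$ and $I=(-\infty,0]$, respectively.

Let $\lambda>0$. Given $\tau(u)\le T$, the pair $(T-\tau(u),O_u)$ converges to independent variables $(\mathbf e,O)$, where $O$ has law $W_\theta$. Direct integration and the Wiener–Hopf factorization give
$$Ee^{-bO}=\frac{\theta\,\kappa(\lambda,b)}{(\theta+b)\kappa(\lambda,0)},\qquad Ee^{-b\overline X_{\mathbf e}}=\frac{\kappa(\lambda,0)}{\kappa(\lambda,b)}.$$
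So, with $X$ independent of $(\mathbf e,O)$, the sum $O+\overline X_{\mathbf e}$ is exponential with rate $\theta$. It is independent of $X_{\mathbf e}-\overline X_{\mathbf e}$, which has the law of $\inf_{s\le\mathbf e}X_s$. In particular $O+X_{\mathbf e}$ has no atoms. By the strong Markov property,
$$P(X_T>u\mid\tau(u)\le T)\to P(O+X_{\mathbf e}>0)=E\exp\Big(\theta\inf_{s\le\mathbf e}X_s\Big).\qquad∎$$

*Proof of Corollary 3.2.* Take $\theta=\alpha$. By Cramér's estimate [3], $dP^{(u)}\le Ce^{-\alpha O_u}dP^*$ on $\mathcal F_{\tau(u)}$. The law of large numbers under $P^*$ then shows that $u/\tau(u)\to m$ in $P^{(u)}$-probability. Here $m<v_\infty$ and $\theta(m)=\alpha$. Since Theorem 3.1 holds along every sequence, it holds uniformly over $|u/T-m|\le\varepsilon_u$ for any $\varepsilon_u\to0$. The result follows. ∎

The same density bound, with tightness of $O_u$ under $P^*$, makes $e^{\alpha O_u}$ uniformly integrable under $P^{(u)}$. Averaging Corollary 3.2 therefore recovers Theorem 3.1 of [11] for our nonlattice processes, including its unbounded test functions.

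## 7. Proof of Theorem 3.3

Let $X_t+t$ be compound Poisson with Lévy measure
$$1_{(0,1)}(x)\,dx+\sum_{j\ge1}2^{-j}e^{-x_j}\delta_{x_j},$$
where $1\le x_1<x_2<\cdots$ are to be chosen. For any such choice, $X$ is nonlattice, its jump rate is at most $2$, and
$$EX_1\le\tfrac12+e^{-1}-1<0,\qquad 0<e-2-e^{-1}\le\Lambda(1)<\infty.$$
So (1.1) holds for some $\alpha\in(0,1)$. Take $\theta=1$, for which $m>0$ by convexity.

Let $X^j$ be $X$ with the claims of sizes $x_j,x_{j+1},\dots$ removed. Its laws under $P$ and $P^*$ depend only on $x_1,\dots,x_{j-1}$. Given these, we choose $u_j$, put $T_j=T(u_j)$, and then define $x_j$. By hypothesis, $T_j$ and $u_j/T_j$ can both be made as large as we please. We always require $T_j\ge2^{j+1}$, $u_j\ge jT_j$ and $x_j>x_{j-1}$.

For even $j$, put $m_j=E^*X_1^j$. Take $T_j$ so large that $P^*(|X^j_{T_j}-m_jT_j|<T_j/j)\ge1/2$, and set
$$x_j=u_j-(m_j-1/j)T_j.$$
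Considering the event that exactly one removed claim arrives by time $T_j$, and that it has size $x_j$, we get
$$P^*(0<X_{T_j}-u_j<2T_j/j)\ge2^{-j-1}T_j\exp(-2^{1-j}T_j)\ge\exp(-2^{1-j}T_j).$$
Thus (A) holds along even $j$. By Proposition 3.1, the conditional law of $U_{u_j}$ converges along this subsequence to a probability measure.

For odd $j$, set $x_j=u_j+T_j+2$. Any claim of size at least $x_j$ which arrives by time $T_j+1$ takes $X$ above $u_j$. Considering the first claim gives
$$P(T_j<\tau(u_j)\le T_j+1)\ge2^{-j}e^{-x_j}e^{-2(T_j+1)}=2^{-j}e^{-u_j-3T_j-4}.$$
On $\{\tau(u_j)\le T_j+1\}$, the processes $X$ and $X^j$ agree before ruin. By Doob's inequality,
$$P(\tau(u_j)\le T_j+1,\ U_{u_j}\le j)\le P\Big(\sup_{t\le T_j+1}X^j_t\ge u_j-j\Big)\le e^{-2(u_j-j)+C_j(T_j+1)},$$
where $C_j$ depends only on $x_1,\dots,x_{j-1}$. If $u_j/T_j$ is large enough, it follows that $P^{(u_j,T_j)}(U_{u_j}\le j)\le1/j$. Along odd $j$ the conditional law therefore converges vaguely to zero, so there is no vague limit as $u\to\infty$. ∎
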